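\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\sL}{\mathsf L}
\newcommand{\sI}{\mathsf I}
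\newcommand{\sN}{\mathsf N}
\newcommand{\bS}{\mathbf S}
\newcommand{\bB}{\mathbf B}
\newcommand{\gH}{\operatorname{H}}
\newcommand{\tH}{\widetilde{\operatorname{H}}{}}
\newcommand{\APL}{A_{\mathrm{PL}}}
\newcommand{\kst}{\,|\;}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Higher extensions of toric line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For two nef line bundles on an $r$-dimensional toric variety, given by lattice polyhedra $\Delta^+$ and $\Delta^-$, we construct the universal equivariant $k$-fold extension for every $k$. We then ask for a representative made of direct sums of nef line bundles, allowing a refinement of the fan and a common Minkowski summand. For $k\geq2$, one exists for all pairs of polyhedra if and only if $r\leq k^2-k+1$. A single rational class has one if and only if its $k$-th cup power on $\Delta^-\setminus\Delta^+$ vanishes.
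\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spotting Extensions}
Let $X$ be a semiprojective complex toric variety of dimension $r$ with fan $\Sigma$. Let $\Delta^+$ and $\Delta^-$ belong to the semigroup $\Pol^+(\Sigma)$ of lattice polyhedra describing nef line bundles on $X$. By \cite{immaculate} and \cite{dop}, the torus invariant extensions between these bundles are governed by the space $Q\coloneqq\Delta^-\setminus\Delta^+$:
\begin{equation}\label{eq:formula}
\Ext^k(\Delta^-,\Delta^+)_0\coloneqq\Ext^k\big(\CO_X(\Delta^-),\CO_X(\Delta^+)\big)_0=\tH^{k-1}(Q,\C).
\end{equation}
The other weight spaces are obtained by translating $\Delta^+$. A $k$-fold equivariant Yoneda extension of $\CO_X(\Delta^-)$ by $\CO_X(\Delta^+)^n$ defines an $n$-tuple $\xi=(\xi_1,\dots,\xi_n)$ of classes in \eqref{eq:formula}. It is \emph{universal} if they form a basis.

Altmann, Flatt and Hille \cite{AFH} found the universal extension for $k=1$. If $\Delta^+\subseteq\Delta^-$ and $Q$ has the components $C_0,\dots,C_n$, then, on a refinement of $\Sigma$, it is the inclusion/exclusion sequence
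\begin{equation}\label{eq:AFH}
0\to\CO(\Delta^+)^n\to\bigoplus_{i=0}^n\CO(C_i\cup\Delta^+)\to\CO(\Delta^-)\to0.
\end{equation}
For polyhedra in general position their middle term is a pushout, which need not split. Altmann, Hochenegger and Witt \cite{AHW} later described it on smooth projective $X$ by virtual polytopes. Both constructions concern $k=1$. Here we treat all $k$, and our main question is whether a sequence like \eqref{eq:AFH} still exists.

\begin{definition}\label{def:polyhedral}
A tuple $\xi\in\Ext^k(\Delta^-,\Delta^+)_0^n$ is \emph{polyhedral} if, on the toric variety of some refinement $\Sigma'$ of $\Sigma$, it is the class of an equivariant exact sequence
$$
0\to\CO(\Delta^++\nabla)^n\to\bigoplus_i\CO(\nabla_{k,i})\to\dots\to\bigoplus_i\CO(\nabla_{1,i})\to\CO(\Delta^-+\nabla)\to0
$$
with polyhedra $\nabla,\nabla_{p,i}\in\Pol^+(\Sigma')$.
\end{definition}

Neither the refinement nor the summand $\nabla$ changes the groups \eqref{eq:formula}. The maps in such a sequence are matrices of multiples of inclusions of polyhedra.

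\subsection{The Example $\PP^1\times\PP^1$}
Take $\Delta^-=[-1,1]^2$ and $\Delta^+=\{0\}$, so that $Q\simeq S^1$. The horizontal axis cuts the square into two rectangles $\nabla_{\mathrm{top}}$ and $\nabla_{\mathrm{bot}}$. The origin cuts their common edge into two segments $\nabla_{\mathrm{left}}$ and $\nabla_{\mathrm{right}}$. Splicing the two resulting sequences \eqref{eq:AFH} displays a generator of $\Ext^2$:
$$
0\to\Delta^+\to\nabla_{\mathrm{left}}\oplus\nabla_{\mathrm{right}}\to\nabla_{\mathrm{top}}\oplus\nabla_{\mathrm{bot}}\to\Delta^-\to0.
$$
We will see that the universal $2$-fold extension is polyhedral on all surfaces and threefolds, but not on all fourfolds. The obstruction is the cup product on $Q$, a structure which plays no role in \eqref{eq:formula}.

\subsection{The Results}
Theorem~\ref{th:universal} provides, on $X$ itself, a universal $k$-fold extension in which all middle terms but one are sums of sheaves of rank one. The following two theorems deal with the removal of this last term. Unlike \eqref{eq:AFH}, they do not assume $\Delta^+\subseteq\Delta^-$.

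\begin{theorem}\label{th:dimension}
Let $k\geq2$. The universal $k$-fold extension is polyhedral for all $X$ of dimension $r$ and all pairs $(\Delta^+,\Delta^-)$ if and only if
$$
r\leq k^2-k+1.
$$
In every larger dimension there is a counterexample with $X$ smooth and projective and with ample polytopes $\Delta^+\subseteq\Delta^-$.
\end{theorem}

\begin{theorem}\label{th:criterion}
Let $k\geq2$ and $\xi\in\Ext^k(\Delta^-,\Delta^+)_0^n$. Let $V\subseteq\gH^{k-1}(Q,\Q)$ be the smallest subspace such that $V\otimes\C$ contains all $\xi_i$. Consider these conditions:
\begin{enumerate}
\item[(a)] $Q$ is a union of $k$ open subsets on each of which $V$ restricts to zero.
\item[(b)] $\xi$ is polyhedral.
\item[(c)] Every cup product of $k$ elements of $V$ vanishes.
\end{enumerate}
Then $\mathrm{(a)}\Rightarrow\mathrm{(b)}\Rightarrow\mathrm{(c)}$. If $k=2$, then $\mathrm{(a)}\Leftrightarrow\mathrm{(b)}$. If $\dim V=1$ or $r\leq k^2-1$, then $\mathrm{(b)}\Leftrightarrow\mathrm{(c)}$. In particular, a single class $\xi\in\gH^{k-1}(Q,\Q)$ is polyhedral if and only if $\xi^k=0$.
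\end{theorem}

\begin{corollary}\label{cor:consequences}
\begin{enumerate}
\item[(i)] For even $k\geq 2$, the space $\Ext^k(\Delta^-,\Delta^+)_0$ always has a basis each of whose members is polyhedral. For every odd $k\geq3$, there are $\Delta^+\subseteq\Delta^-$ for which this space is non-zero and contains no non-zero polyhedral class.
\item[(ii)] The universal $2$-fold extension is polyhedral if and only if, for each component $C$ of $Q$, the group $\pi_1(C)$ surjects onto a free group of rank $b_1(C)$.
\end{enumerate}
\end{corollary}

When $k\geq3$, $\dim V\geq2$ and $r\geq k^2$ hold simultaneously, we obtain only the implications $\mathrm{(a)}\Rightarrow\mathrm{(b)}\Rightarrow\mathrm{(c)}$, and no exact criterion for an individual tuple.

Several of our tools come from elsewhere. The Koszul complex in (\ref{subsec:universal}) is modelled on that of \cite{AFH}. The formalism of section~\ref{sec:subsets} is close to Yanagawa's squarefree modules \cite{yanagawa} and Miller's indicator resolutions \cite{miller}. The space in (\ref{subsec:particles}) is the configuration model \cite{segal} of James' reduced product \cite{james}, discretized in the manner of Abrams \cite{abrams}. Conditions (a) and (c) belong to Lusternik--Schnirelmann theory, and the truncated algebra in (\ref{subsec:rational}) is the one used by F\'elix and Halperin \cite{FH}.

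\section{Toric Geometry}\label{sec:toric}
We use the notation of \cite{CoxBook}. The character lattice is $M$, the support $|\Sigma|$ is convex of dimension $r$, and a ray $\rho$ has the primitive generator $v_\rho$ and the divisor $D_\rho$. For $E=\sum_\rho e_\rho D_\rho$, the sections of $\CO_X(E)$ on the chart $U_\sigma$ are spanned by the $\chi^u$ with $\langle u,v_\rho\rangle\geq-e_\rho$ for all $\rho\in\sigma(1)$. A non-zero equivariant map $\CO_X(E)\to\CO_X(E')$ exists only for $E\leq E'$, and it is then a multiple of the inclusion. Put $h^\pm(v)\coloneqq\min\langle\Delta^\pm,v\rangle$. The divisors of $\Delta^\pm$ are $D^\pm=\sum_\rho a_\rho^\pm D_\rho$ with $a^\pm_\rho=-h^\pm(v_\rho)$. Cohomology has complex coefficients unless stated otherwise.

\subsection{Three Models of the Difference}\label{subsec:models}
We fix the form in which we use \eqref{eq:formula}; compare \cite[\S9.1]{CoxBook} and \cite{immaculate}. For an invariant Cartier divisor $E$, let $I(E)\coloneqq\{\rho\kst e_\rho>a^+_\rho\}$. Let $K(E)$ be the simplicial complex whose faces are the subsets of the sets $I(E)\cap\sigma(1)$, $\sigma\in\Sigma$. We abbreviate $I\coloneqq I(D^-)$ and $K\coloneqq K(D^-)$.

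The space $\Hom_{U_\sigma}(\CO(E),\CO(D^+))_0$ is $\C$ if the simplex $I(E)\cap\sigma(1)$ is empty, and zero otherwise. So it is resolved by the augmented cochain complex of this simplex. Inserting these resolutions into the \v{C}ech complex of the maximal charts gives a double complex, and with it an isomorphism
\begin{equation}\label{eq:K}
\Ext^p\big(\CO_X(E),\CO_X(D^+)\big)_0=\tH^{p-1}\big(K(E)\big).
\end{equation}
For $E\leq E'$, it turns pull-back of extensions into restriction to $K(E)\subseteq K(E')$.

Let $\Omega\coloneqq\{v\in|\Sigma|\kst h^-(v)<h^+(v)\}$. Each $\Omega\cap\sigma$ is convex, and it is empty exactly if $I\cap\sigma(1)$ is. Hence the linear map $K\to\Omega$, $\rho\mapsto v_\rho$, is a homotopy equivalence. The \v{C}ech complex above also computes $\gH^p(|\Sigma|,\Omega)$ from the covering by cones. So the identification of $\Ext^p(\Delta^-,\Delta^+)_0$ with $\tH^{p-1}(\Omega)$ is compatible with refinements of $\Sigma$.

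Finally, the open subset $\{(u,v)\kst\langle u,v\rangle<h^+(v)\}$ of $\Delta^-\times|\Sigma|$ projects onto both $Q$ and $\Omega$ with convex fibres. Partitions of unity give sections, so both projections are homotopy equivalences. Thus $K\simeq\Omega\simeq Q$, and conditions (a) and (c) may be read on $K$.

\begin{lemma}\label{lem:dim}
If $\tH^{k-1}(K)\neq0$, then $K$ is homotopy equivalent to $S^{k-1}$ or to a finite complex of dimension at most $r-2$.
\end{lemma}

\begin{proof}
We may assume $\Sigma$ smooth, so that $K$ is embedded in $S^{r-1}$. If $K=S^{r-1}$, then $r=k$. Otherwise, as long as $K$ has simplices of dimension $r-1$, one of them has a free facet and can be collapsed.
\end{proof}

\section{From Complexes of Subsets To Complexes of Sheaves}\label{sec:subsets}

\subsection{Modules on a Simplicial Complex}
For a finite simplicial complex $Y$, let $\CA(Y)$ be the abelian category of contravariant functors from the poset of faces of $Y$, \emph{including the empty face}, to finite-dimensional $\C$-vector spaces. A subcomplex $A$ gives an object $\sL(A)$ with value $\C$ on the faces of $A$ and zero elsewhere; the maps between non-zero values are identities. Note that $\sL(\emptyset)\neq0$, since it has the value $\C$ on the empty face.

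The category has finite global dimension. Its indecomposable projectives are the $\sL(\tau)$, where a face $\tau$ is regarded as a closed simplex. Its indecomposable injectives are the $\sI_\tau$ with value $\C$ on the faces containing $\tau$, and $\Hom(F,\sI_\tau)=F(\tau)^*$. The simplicial coboundary defines an injective resolution
\begin{equation}\label{eq:injective}
0\to\sL(\emptyset)\to\sI_\emptyset\to\bigoplus_{\#\tau=1}\sI_\tau\to\bigoplus_{\#\tau=2}\sI_\tau\to\cdots,
\end{equation}
which shows that $\Ext^p(\sL(A),\sL(\emptyset))=\tH^{p-1}(A)$.

Now take $Y=K$. For $A\subseteq I$ let $K_A$ be the full subcomplex on $A$, and put
$$
D_A\coloneqq\sum_{\rho\in A}a^-_\rho D_\rho+\sum_{\rho\notin A}\min(a_\rho^+,a_\rho^-)D_\rho.
$$
Thus $D_I=D^-$ and $D_\emptyset\leq D^+$. The polyhedron of sections of $D_A$ is cut out of $\Delta^-$ by those inequalities of $\Delta^+$ which are not indexed by $A$.

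\begin{proposition}\label{prop:Phi}
There is an exact functor $\Phi$ from $\CA(K)$ to equivariant coherent sheaves on $X$ with $\Phi\sL(K_A)=\CO_X(D_A)$. Followed by $\CO_X(D_\emptyset)\subseteq\CO_X(D^+)$, it induces the isomorphism
$$
\tH^{p-1}(K)=\Ext^p\big(\sL(K),\sL(\emptyset)\big)\longrightarrow\Ext^p(\Delta^-,\Delta^+)_0
$$
of \eqref{eq:K}.
\end{proposition}

\begin{proof}
Let $\sigma\in\Sigma$ and $u\in M$. If $\chi^u\notin\Gamma(U_\sigma,\CO(D^-))$, put $\Gamma(U_\sigma,\Phi F)_u\coloneqq0$. Otherwise
$$
\tau(\sigma,u)\coloneqq\{\rho\in\sigma(1)\kst\langle u,v_\rho\rangle<-a_\rho^+\}
$$
is a face of $K$, and we put $\Gamma(U_\sigma,\Phi F)_u\coloneqq F(\tau(\sigma,u))$. Adding an element of $\sigma^\vee\cap M$ to $u$, or passing to a face of $\sigma$, can only shrink $\tau(\sigma,u)$. This defines the module structures and the restriction maps. For $w\in\sigma^\vee\cap M$ and $j\gg0$, the data of $(\sigma,u+jw)$ agree with those of $(\sigma\cap w^\perp,u)$. So the restrictions are localizations, and the modules glue. Exactness and the formula for $\Phi\sL(K_A)$ hold degree by degree. Coherence follows since each $F$ is a quotient of a finite sum of objects $\sL(\tau)=\sL(K_\tau)$.

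Evaluating at a local generator of $\CO(D^-)$ gives
$$
\Hom_{U_\sigma}\big(\CO(D^-),\Phi F\big)_0=F\big(I\cap\sigma(1)\big).
$$
For $F=\sL(\emptyset)$ this equals $\Hom_{U_\sigma}(\CO(D^-),\CO(D^+))_0$. Applied to \eqref{eq:injective}, it reproduces the double complex which defines \eqref{eq:K}.
\end{proof}

\subsection{The Universal Extension}\label{subsec:universal}
Assume $I\neq\emptyset$, and let $\sigma_1,\dots,\sigma_q$ be the maximal cones. For $J\subseteq\{1,\dots,q\}$ put $A_J\coloneqq I\cap\bigcap_{j\in J}\sigma_j(1)$. The sets $J$ with $A_J\neq\emptyset$ form the nerve $\CN$ of a covering of $K$ by simplices, so $\CN\simeq Q$. Let
$$
\CF_p\coloneqq\bigoplus_{\#J=p}\CO_X(D_{A_J}),
$$
with the Koszul differential $d$. For $k\geq1$, choose cocycles $c_1,\dots,c_n$ representing a basis of $\tH^{k-1}(\CN)$, and extend them by zero to the full simplex on $\{1,\dots,q\}$. Their coboundaries $\delta c_i$ are supported on sets $J$ with $A_J=\emptyset$. So they define a map $\varphi\colon\CF_{k+1}\to\CO_X(\Delta^+)^n$. Put
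$$
\CH\coloneqq\coker\big((d,-\varphi)\colon\CF_{k+1}\to\CF_k\oplus\CO_X(\Delta^+)^n\big).
$$

\begin{theorem}\label{th:universal}
For every $k\geq1$, the sequence
$$
0\to\CO_X(\Delta^+)^n\to\CH\to\CF_{k-1}\to\dots\to\CF_1\to\CO_X(\Delta^-)\to0
$$
is a universal equivariant $k$-fold extension. If $X$ is smooth, then the $\CF_p$ are sums of line bundles and $\CH$ is a vector bundle.
\end{theorem}

\begin{proof}
Let $F_p\coloneqq\bigoplus_{\#J=p}\sL(K_{A_J})$, so that $\CF_\bullet=\Phi F_\bullet$. The value of $F_\bullet$ on a face $\tau$ is the Koszul complex on the non-empty set $\{j\kst\tau\subseteq\sigma_j(1)\}$, which is exact. Thus $F_{\geq1}$ is a projective resolution of $F_0=\sL(K)$. The complex $\Hom(F_{\bullet+1},\sL(\emptyset))$ consists of the cochains of the full simplex relative to $\CN$. Hence the $\delta c_i$ represent a basis of $\Ext^k(\sL(K),\sL(\emptyset))$. The displayed sequence is the usual pushout representing the cocycle $\varphi$, so it is universal by Proposition~\ref{prop:Phi}. If $X$ is smooth, the kernels in $\CF_\bullet$ are locally free, and $\CH$ is an extension of one of them by $\CO_X(\Delta^+)^n$.
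\end{proof}

For $k=1$ the middle term is determined by the class, so $\CH$ is the sheaf of \cite{AFH} and \cite{AHW}. For $k\geq2$ a class has many representatives, and we will exploit this freedom.

\subsection{Realizable Classes}
From now on fix $k\geq2$ and put $\ell\coloneqq k-1$. To avoid choosing triangulations, we work with compact semialgebraic sets and continuous semialgebraic maps. Such sets can be triangulated compatibly with finitely many semialgebraic subsets, they admit quotients by closed semialgebraic equivalence relations, and Tietze's theorem holds for them \cite[Ch.~8 and 10]{vdD}.

Let $Z$ be such a set. A \emph{complex on $Z$} is a bounded chain complex $F$ of finite formal sums of symbols $\sL(A)$, with $A\subseteq Z$ closed and semialgebraic. Maps are complex matrices whose entry from $\sL(A)$ to $\sL(A')$ vanishes unless $A\subseteq A'$. Degrees are homological, and $F[1]_p=F_{p-1}$. Write $F(\eta)$ for the underlying complex of vector spaces. For $x\in Z$, write $F(x)$ for the subcomplex spanned by the summands with $x\in A$. Exactness and quasi-isomorphisms are tested on $F(\eta)$ and on all $F(x)$.

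A compatible triangulation turns $F$ into a complex in $\CA(Z)$, with $\eta$ playing the role of the empty face. Put
$$
\HH^p(F)\coloneqq\Hom_{D^b(\CA(Z))}\big(F,\sL(\emptyset)[p]\big).
$$
By \eqref{eq:injective}, this is the cohomology of the total complex obtained by replacing each $\sL(A)$ with its augmented cochain complex $\widetilde C^{\bullet-1}(A)$. Singular cochains may be used, so the triangulation does not matter.

A map $f\colon Z'\to Z$ gives a pull-back $f^*\sL(A)\coloneqq\sL(f^{-1}A)$ and a map $\HH^p(F)\to\HH^p(f^*F)$. Pull-back preserves quasi-isomorphisms. Since projective resolutions in $\CA(Z)$ are again complexes on $Z$, it also applies to morphisms in the derived category.

\begin{definition}
A \emph{short resolution} is a quasi-isomorphism $P\to\sL(Z)$, where $P$ is a complex on $Z$ in degrees $0,\dots,k-1$. A \emph{short coresolution} is a quasi-isomorphism $\sL(\emptyset)[k]\to C$, where $C$ is a complex on $Z$ in degrees $1,\dots,k$. Its inverse is a class $\gamma_C\in\HH^k(C)$. A class $\alpha\in\HH^k(F)$ is \emph{realizable} if $\alpha=g^*\gamma_C$ for some chain map $g\colon F\to C$ to a short coresolution.
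\end{definition}

Realizable classes stay realizable when pulled back along chain maps or along maps of spaces.

\begin{proposition}\label{prop:toToric}
Let $P$ be a short resolution on $Z$, and let $\zeta_1,\dots,\zeta_n\in\tH^{\ell}(Z)=\HH^k(P)$ be realizable on $P$. Then $\xi\coloneqq(f^*\zeta_1,\dots,f^*\zeta_n)$ is polyhedral for every continuous map $f\colon K\to Z$.
\end{proposition}

\begin{proof}
Choose chain maps $P\to C_i$ realizing the $\zeta_i$. Triangulate $Z$ so that all sets occurring in $P$ and the $C_i$ are full subcomplexes. Make $\Sigma$ smooth by star subdivisions. A further star subdivision at the sum of the generators of a face of $K$ adds a ray to $I$, and it replaces $K$ by its stellar subdivision at that face. In this way we can replace $K$ by any iterated barycentric subdivision, while $X$ stays smooth and semiprojective. By simplicial approximation we may thus assume that $f$ is simplicial.

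Preimages of full subcomplexes under $f$ are full. Therefore
$$
\CP\coloneqq\Phi f^*P\qquad\text{and}\qquad\CC\coloneqq\bigoplus_{i=1}^n\Phi f^*C_i\otimes\CO_X(D^+-D_\emptyset)
$$
are complexes of sums of line bundles. They come with quasi-isomorphisms $\varepsilon\colon\CP\to\CO_X(D^-)$ and $\iota\colon\CO_X(D^+)^n[k]\to\CC$. As $D^+-D_\emptyset$ is effective, the chosen chain maps give $g\colon\CP\to\CC$. By Proposition~\ref{prop:Phi} we have $\xi=\iota^{-1}g\,\varepsilon^{-1}$. The map
$$
\begin{pmatrix}\varepsilon&0\\ g&-\iota\end{pmatrix}\colon\ \CP\oplus\CO_X(D^+)^n[k]\longrightarrow\CO_X(D^-)\oplus\CC
$$
is a quasi-isomorphism, so its cone is exact. This cone has $\CO_X(D^-)$ in degree $0$, the sum $\CP_{p-1}\oplus\CC_p$ in degree $p=1,\dots,k$, and $\CO_X(D^+)^n$ in degree $k+1$. Dropping the term in degree $0$ and shifting leaves the homotopy fibre product of $g$ and $\iota$. Hence the Yoneda class of the cone is $\xi$, up to a sign which we absorb in the last map. Finally, a sufficiently ample twist $\CO_X(\nabla)$ makes all summands nef.
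\end{proof}

We have two ways of producing realizable classes.

\begin{lemma}\label{lem:transport}
Let $f\colon F\to G$ be a quasi-isomorphism of complexes on $Z$, with $F$ in degrees $0,\dots,k-1$ and $G$ in degrees $1,\dots,k$. If $\alpha\in\HH^k(G)$ and $f^*\alpha$ is realizable, then so is $\alpha$.
\end{lemma}

\begin{proof}
Let $g\colon F\to C$ realize $f^*\alpha$. The cone $C'$ of $(f,-g)\colon F\to G\oplus C$ lies in degrees $1,\dots,k$, and the inclusion $i_C\colon C\to C'$ is a quasi-isomorphism. So $C'$ is a short coresolution. For the inclusion $i_G\colon G\to C'$, the maps $i_Gf$ and $i_Cg$ are homotopic. Hence $f^*i_G^*\gamma_{C'}=f^*\alpha$, that is, $i_G^*\gamma_{C'}=\alpha$.
\end{proof}

\begin{lemma}\label{lem:base}
Let $Y$ be contractible of dimension at most $\ell$.
\begin{enumerate}
\item[(i)] For every triangulation, $\sL(Y)$ has a short resolution by projectives.
\item[(ii)] Let $\pi\colon Z\to Y$ be a map and $F$ a complex on $Z$. Let $\pi F$ be the complex on $Y$ obtained by replacing each set with its image. Then every class in the image of $\HH^k(\pi F)\to\HH^k(F)$ is realizable.
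\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $P_p\coloneqq\bigoplus\sL(\tau_0)$, summed over all chains $\tau_0\subsetneq\dots\subsetneq\tau_p$ of non-empty faces, with the simplicial boundary. On a non-empty face $\tau$, this is the chain complex of the poset of faces containing $\tau$, which has a minimum. On the empty face, it is the chain complex of the barycentric subdivision of $Y$. Both resolve $\C$.

(ii) Triangulate $Y$ compatibly with $\pi F$. For a non-empty face $\tau$, let $Y_\tau$ be the subcomplex of faces not containing $\tau$. Put $C_{k-p}\coloneqq\bigoplus_{\dim\tau=p}\sL(Y_\tau)$, with the simplicial coboundary. The value of $C$ on a face $\tau'$ is the cochain complex of the pair $(Y,\tau')$. So the constant cocycle $1$ makes $C$ a short coresolution.

The sequence $0\to\sL(Y_\tau)\to\sI_\emptyset\to\sI_\tau\to0$ is an injective resolution, and it stays exact under every $\Hom(\sL(A),-)$. Thus $\Ext^{>0}(\sL(A),\sL(Y_\tau))=0$. Consequently every morphism $\pi F\to C$ in the derived category is represented by a chain map, and all of $\HH^k(\pi F)$ is realizable. Now pull back along $\pi$ and along the chain map $F\to\pi^*(\pi F)$.
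\end{proof}

\section{Displaying $\Ext^k$}\label{sec:displaying}
We first realize all classes of degree $\ell$ on a model space $Z$. Afterwards we construct maps from $K$ to $Z$.

\subsection{Particles on a Path}\label{subsec:particles}
A \emph{tile} is a subset of $\{1,\dots,\ell\}$ of the form $\{s\}$ or $\{s,s+1\}$. A \emph{tile system} $A_\bullet$ assigns a pointed compact semialgebraic set $A_\kappa$ to each tile $\kappa$, together with embeddings $A_{\{s\}}\vee A_{\{s+1\}}\subseteq A_{\{s,s+1\}}$. Glue the $A_\kappa$ along these embeddings. A point of the result other than the base point is a \emph{particle}. It \emph{occupies} the smallest tile $\kappa$ such that it lies in $A_\kappa$. A \emph{configuration} is a set of particles occupying pairwise disjoint tiles.

The space $\Conf(A_\bullet)$ of configurations is topologized as a quotient of the disjoint union of the products $\prod_\kappa A_\kappa$, one for each partition of $\{1,\dots,\ell\}$ into tiles. Thus particles disappear at the base point, and they never collide. Compatible pointed maps or homotopies of the $A_\kappa$ induce maps or homotopies of $\Conf(A_\bullet)$. If $\dim A_\kappa\leq\#\kappa$ for all $\kappa$, then $\dim\Conf(A_\bullet)\leq\ell$.

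A single pointed set $(A,*)$ defines a tile system, consisting of the parts of
$$
(A\times[1,\ell])\big/(\{*\}\times[1,\ell])
$$
over $s$ and over $[s,s+1]$. We write $\Conf(A)$ for its configuration space. Here a particle has a \emph{label} in $A\setminus\{*\}$ and a \emph{position} in $[1,\ell]$. We embed $A\subseteq\Conf(A)$ by placing one particle at position $1$.

Let $S$ be a wedge of $b$ unit spheres $S^\ell\subseteq\R^{\ell+1}$, joined at their south poles, and put
$$
Z\coloneqq\Conf(S).
$$
Recall that the reduced product $J(S)$ is the free topological monoid on $S$ with the base point as unit. Let $J_j(S)$ be the subspace of words of length at most $j$.

\begin{lemma}\label{lem:james}
Reading the labels from left to right gives a homotopy equivalence $Z\to J_\ell(S)$. In particular, the restriction $\gH^\ell(Z)\to\gH^\ell(S)$ is an isomorphism.
\end{lemma}

\begin{proof}
For $\ell=1$ both spaces equal $S$. For $\ell\geq2$ they are CW complexes with one vertex and no edges, hence simply connected. Filter by the number $j\leq\ell$ of particles and of letters, respectively. On the $j$-th quotients the map is the projection $(U_j)_+\wedge S^{\wedge j}\to S^{\wedge j}$, where
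$$
U_j=\{t\in[1,\ell]^j\kst\lceil t_i\rceil<\lfloor t_{i+1}\rfloor\text{ for all }i<j\}.
$$
Sliding $t_1$ to $1$, then $t_2$ to $2$, and so on, contracts $U_j$. So the map is a homology equivalence, and Whitehead's theorem applies. The cells of $J_\ell(S)$ outside $S$ have dimension at least $2\ell>\ell+1$, which gives the last claim.
\end{proof}

\subsection{Following a Particle}
Let $A$ be a pointed set and $E\subseteq A\setminus\{*\}$ a compact semialgebraic subset. For $s=1,\dots,\ell$, let $Z_s(E)\subseteq\Conf(A)$ consist of the configurations having a particle with label in $E$ and position in $[s-\frac12,s+\frac12]$. The tile of this particle contains $s$, so the particle is unique. Its label defines a map $\theta\colon Z_s(E)\to E$. Define $Z_{s+1/2}(E)$ in the same way, with position exactly $s+\frac12$. It lies in $Z_s(E)$ and in $Z_{s+1}(E)$, and the two maps $\theta$ agree on it. The boundary map of the path $[1,\ell]$ gives a complex in degrees $1$ and $0$,
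$$
R(E)\coloneqq\Big(\bigoplus_{s=1}^{\ell-1}\sL\big(Z_{s+1/2}(E)\big)\longrightarrow\bigoplus_{s=1}^{\ell}\sL\big(Z_s(E)\big)\Big).
$$
Here $R(E)(\eta)$ is the chain complex of the whole path. For a configuration $x$, the complex $R(E)(x)$ is the chain complex of a disjoint union of vertices and closed edges, one for each particle of $x$ with label in $E$.

Taking total complexes, we extend $R$ to all complexes $F$ on $A$ whose sets avoid the base point. Then $R(F)(\eta)$ is naturally quasi-isomorphic to $F(\eta)$, and $R(F)(x)$ to the sum of the $F(a)$ over the labels $a$ of the particles of $x$. Hence $R$ preserves quasi-isomorphisms. There is also a natural map
$$
\theta^*\colon\HH^p(F)\to\HH^p\big(R(F)\big).
$$
It pulls cochains back along $\theta$ to the sets $Z_s$, and it assigns zero to the sets $Z_{s+1/2}$.

\begin{proposition}\label{prop:model}
There is a short resolution $P$ on $Z=\Conf(S)$ on which every class in $\gH^\ell(Z)$ is realizable.
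\end{proposition}

\begin{proof}
For $0\leq j<\ell$, let $\bS^j\subseteq S$ be the disjoint union of the $b$ equatorial spheres $S^\ell\cap\R^{j+1}$. For $j\geq1$, it is covered by two unions of hemispheres $\bB^j_+$ and $\bB^j_-$, which meet in $\bS^{j-1}$. Consider the statement
\begin{equation}\tag{$*_j$}
\text{every class in }\ \theta^*\tH^j(\bS^j)\subseteq\HH^k\big(R(\bS^j)[\ell-j]\big)\ \text{ is realizable.}
\end{equation}

\emph{Step 1.} We show that $(*_{\ell-1})$ implies the proposition. Let $\Upsilon$ be the wedge of $b$ intervals $[-1,1]$, joined at $-1$. The height function maps $S$ to $\Upsilon$. Let $\Upsilon_0$, $\Upsilon_+$ and $\Upsilon_-$ be the parts of height $0$, $\geq0$ and $\leq0$. The space $Y'\coloneqq\Conf(\Upsilon)$ is contractible of dimension $\ell$. Triangulate it compatibly with $\Upsilon$, $R(\Upsilon_0)$ and $R(\Upsilon_+)$.

For $E=\Upsilon_0$ or $E=\Upsilon_+$, the complex $R(E)$ resolves an object $\sN(E)\in\CA(Y')$. Its value on the empty face is $\C$. Its value on a face with interior point $x$ has as a basis the particles of $x$ with label in $E$. The map to a smaller non-empty face sends each particle to its limit. So $\sN(\Upsilon_0)$ is a subobject of $\sN(\Upsilon_+)$. The quotient vanishes on the empty face, and elsewhere it has as a basis the particles of positive height.

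Positive height is an open condition, and particles do not collide. Thus every particle of positive height on the smaller face is the limit of exactly one such particle on the larger face. The sums of all basis vectors therefore define the first arrow in
$$
\sL(Y')\longrightarrow\sN(\Upsilon_+)/\sN(\Upsilon_0)\longrightarrow\sN(\Upsilon_0)[1]\simeq R(\Upsilon_0)[1].
$$
The second arrow is the connecting morphism. On $\Upsilon\subseteq Y'$, the object $\sN(E)$ restricts to $\sL(E)$, and the first arrow becomes the projection onto $\sL(\Upsilon)/\sL(\Upsilon_-)$. So, up to sign, the composite restricts to the connecting morphism of
\begin{equation}\label{eq:MV}
0\to\sL(\Upsilon_0)\to\sL(\Upsilon_+)\oplus\sL(\Upsilon_-)\to\sL(\Upsilon)\to0.
\end{equation}

On the projective resolution from Lemma~\ref{lem:base}(i), the composite is represented by a chain map. Pulling back along $Z\to Y'$, we obtain a short resolution $P$ on $Z$ and a chain map $g\colon P\to R(\bS^{\ell-1})[1]$. By \eqref{eq:MV} and Lemma~\ref{lem:james}, the map
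$$
g^*\theta^*\colon\tH^{\ell-1}(\bS^{\ell-1})\to\HH^k(P)=\gH^\ell(Z)=\gH^\ell(S)
$$
is, up to sign, the Mayer--Vietoris coboundary for the upper and lower halves of $S$. It is surjective, which proves the claim.

If $\ell=1$, then $Z=S$ and $R(\bS^0)=\sL(\bS^0)$. Then $(*_0)$ follows from Lemma~\ref{lem:base}(ii), applied to any map $S\to[0,1]$ which is injective on $\bS^0$. From now on let $\ell\geq2$.
\\[1ex]
\emph{Step 2.} We show that $(*_{j-1})$ implies $(*_j)$ for $2\leq j\leq\ell-1$. For $1\leq j\leq\ell-1$ put
$$
G^j\coloneqq\big(\sL(\bB^j_+)\oplus\sL(\bB^j_-)\to\sL(\bS^j)\big),
$$
in degrees $1$ and $0$. Since $\tH^j(\bB^j_\pm)=0$, every $\omega\in\tH^j(\bS^j)$ extends from the subcomplex $\sL(\bS^j)$ to a class $\widetilde\omega\in\HH^{j+1}(G^j)$. The quasi-isomorphism $\sL(\bS^{j-1})[1]\to G^j$ induces a quasi-isomorphism
$$
R(\bS^{j-1})[\ell-j+1]\longrightarrow R(G^j)[\ell-j].
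$$
Its source lies in degrees $\ell-j+1$ and $\ell-j+2$, and its target in degrees $\ell-j,\dots,\ell-j+2$. For $2\leq j\leq\ell-1$, Lemma~\ref{lem:transport} and $(*_{j-1})$ show that $\theta^*\widetilde\omega$ is realizable. Hence so is its restriction $\theta^*\omega$.
\\[1ex]
\emph{Step 3.} It remains to prove $(*_1)$. Here the source above reaches degree $k$, so we need a different quasi-isomorphism. Let $R''$ be the subcomplex of $R(G^1)$ in degrees $\leq1$, that is,
$$
R''=\Big(\bigoplus_s\sL\big(Z_{s+1/2}(\bS^1)\big)\oplus\bigoplus_{s,\pm}\sL\big(Z_s(\bB^1_\pm)\big)\longrightarrow\bigoplus_s\sL\big(Z_s(\bS^1)\big)\Big).
$$
It contains $R(\bS^1)$. With the convention $Z_{1/2}=Z_{\ell+1/2}=\emptyset$, put
$$
W_s\coloneqq Z_{s-1/2}(\bS^1)\cup Z_s(\bS^0)\cup Z_{s+1/2}(\bS^1).
$$
Let $R'$ arise from $R''$ by intersecting the sets $Z_s(\bS^1)$ and $Z_s(\bB^1_\pm)$ with $W_s$, for every integer $s$. A point $x\in Z_s(\bS^1)\setminus W_s$ lies in exactly one of the sets $Z_s(\bB^1_\pm)$. So for every $x\in Z$, the quotient $R''(x)/R'(x)$ is a sum of isomorphisms $\C\to\C$. Moreover $R'(\eta)=R''(\eta)$. Hence $R'\to R''$ is a quasi-isomorphism.

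After the shift by $\ell-1$, both complexes lie in degrees $\ell-1$ and $\ell$, so Lemma~\ref{lem:transport} applies. It thus suffices to realize the restriction of $\theta^*\widetilde\omega$ to $R'[\ell-1]$. In Step~4 we construct a map $\pi\colon Z\to Y$, with $Y$ contractible of dimension $\ell$, such that each $\theta\colon W_s\to\bS^1$ is constant on the fibres of $\pi$. By compactness, $\theta$ then descends to continuous maps $\bar\theta_s\colon\pi(W_s)\to\bS^1$. They send $\pi(W_s\cap Z_s(\bB^1_\pm))$ into $\bB^1_\pm$, and $\bar\theta_s=\bar\theta_{s+1}$ on $\pi(Z_{s+1/2}(\bS^1))$. Pulling a cocycle for $\widetilde\omega$ back along the $\bar\theta_s$ therefore gives a cocycle for $\pi R'$, whose class maps to the restriction of $\theta^*\widetilde\omega$. We conclude by Lemma~\ref{lem:base}(ii).
\\[1ex]
\emph{Step 4.} Let $Y_{\{s\}}\coloneqq[0,1]$ and $Y_{\{s,s+1\}}\coloneqq[0,1]^2$, based at the origin. Embed $Y_{\{s\}}$ in this square as $[0,1]\times\{0\}$, and $Y_{\{s+1\}}$ as $\{0\}\times[0,1]$. The space $Y\coloneqq\Conf(Y_\bullet)$ has dimension $\ell$, and scaling contracts it.

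Choose $0<p_1<q_1<\dots<p_b<q_b<1$. On all tiles $\{s\}$ we use one pointed map $\pi_0\colon S\to[0,1]$ which sends the $c$-th copy of $S^0$ onto $\{p_c,q_c\}$. On the tile $\{s,s+1\}$ we prescribe in addition:
\begin{itemize}
\item For $a\in\bS^0$ with $y=\pi_0(a)$, the interval $\{a\}\times[s,s+\frac12]$ maps linearly onto the segment from $(y,0)$ to $(y,y)$. The interval $\{a\}\times[s+\frac12,s+1]$ maps linearly onto the segment from $(y,y)$ to $(0,y)$.
\item The $c$-th circle of $\bS^1\times\{s+\frac12\}$ maps homeomorphically, and consistently with the first item, onto the boundary of a rhombus. Two opposite vertices of it are $(p_c,p_c)$ and $(q_c,q_c)$, and the other two lie in the interior of $[p_c,q_c]^2$.
\end{itemize}
Extending by Tietze's theorem, we obtain a map of tile systems, and hence $\pi\colon Z\to Y$.

The rhombi are disjoint, and each segment meets them only in its endpoint on the diagonal. So the map is injective on the set of particles
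$$
\big(\bS^1\times\{s-\tfrac12\}\big)\cup\big(\bS^0\times[s-\tfrac12,s+\tfrac12]\big)\cup\big(\bS^1\times\{s+\tfrac12\}\big),
$$
where positions outside $[1,\ell]$ are omitted. It sends each of them to a particle whose tile contains $s$. Every $x\in W_s$ has a particle in this set, and its image is the unique particle of $\pi(x)$ whose tile contains $s$. Hence $\pi(x)$ determines $\theta(x)$.
\end{proof}

\subsection{Mapping to the Model}\label{subsec:rational}
We use the following facts of rational homotopy theory \cite[\S\S10, 12, 17]{FHT}. The algebra $\APL(K)$ of rational polynomial forms computes $\gH^*(K,\Q)$, and forms on a subcomplex extend to $K$. The minimal model of a simply connected H-space of finite type has zero differential. If $\CM$ is the minimal model of a simply connected finite complex $J$, then every morphism $\CM\to\APL(K)$ gives a map from $K$ to the rationalization $J_\Q$ with the same effect on cohomology. We write $V^k=0$ for condition (c).

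\begin{proposition}\label{prop:map}
Let $V\subseteq\gH^\ell(K,\Q)$ satisfy one of the following:
\begin{enumerate}
\item[(i)] $K$ is a union of $k$ open subsets on each of which $V$ restricts to zero;
\item[(ii)] $V^k=0$ and $\dim V=1$;
\item[(iii)] $V^k=0$ and $r\leq k^2-1$.
\end{enumerate}
Then there are a finite wedge $S$ of $\ell$-spheres and a map $f\colon K\to J_\ell(S)$ such that $V\subseteq f^*\gH^\ell(J_\ell(S),\Q)$.
\end{proposition}

\begin{proof}
We may assume $V\neq0$. In case (iii), $K$ has the homotopy type of a complex of dimension at most $k^2-3$, by Lemma~\ref{lem:dim}. In case (i), subdivide $K$ and colour its vertices by $1,\dots,k$ so that the closed star of each vertex of colour $j$ lies in the $j$-th open set. Let $K_j$ be the union of these stars.

Let first $k=2$, so that $J_\ell(S)=S$ is a wedge of circles. In case (i), $K$ is homotopy equivalent to the double mapping cylinder of $K_1\leftarrow K_1\cap K_2\to K_2$. This maps to a wedge with one circle for each component of $K_1\cap K_2$. By Mayer--Vietoris, every class vanishing on $K_1$ and $K_2$ is pulled back from there. In case (ii), use $\gH^1(K,\Z)=[K,S^1]$. In case (iii), $K$ is homotopy equivalent to a graph, and we identify all its vertices.

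Now let $k\geq3$. Let $\Lambda V$ be the free graded commutative algebra on $V$, placed in degree $\ell$. Put $\CB\coloneqq\Lambda V/\Lambda^{\geq k}V$, with zero differential, and let $\CM_\CB$ be its minimal model.
\\[1ex]
\emph{Step 1.} There is a morphism $\CM_\CB\to\APL(K)$ inducing the inclusion of $V$ in degree $\ell$.

In case (i), let $t_j$ be the sum of the barycentric coordinates of the vertices of colour $j$. For a closed form $\omega$ with class in $V$, choose forms $\alpha_j$ on $K$ with $d\alpha_j=\omega$ on $K_j$. Then $\omega=\sum_jt_j\,d\alpha_j$, so $\omega$ is cohomologous to $-\sum_jdt_j\wedge\alpha_j$. Since $\sum_j dt_j=0$, every product of $k$ forms of this shape is zero. Choosing such representatives for a basis of $V$ gives a morphism $\CB\to\APL(K)$.

In the other cases, build $\CM_\CB$ starting from $\Lambda(V\oplus V')$, where $V'$ lies in degree $k\ell-1$ and $d\colon V'\to\Lambda^kV$ is an isomorphism. The morphism exists on this subalgebra because $V^k=0$. If $\dim V=1$, the subalgebra is all of $\CM_\CB$. In general, its cohomology surjects onto $\CB$. Apart from the elements of $V'$, on which $d$ is injective, all monomials involving $V'$ have degree at least $(k+1)\ell-1=k^2-2$. So the kernel lies in degrees $\geq k^2-2$, and so do the differentials of all further generators. In case (iii), $K$ has no cohomology in these degrees. Hence the morphism extends generator by generator.
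\\[1ex]
\emph{Step 2.} Let $S$ be a wedge of $\dim V$ spheres, and let $\CM$ be the minimal model of $J\coloneqq J_\ell(S)$. The monoid $J(S)$ arises from $J$ by attaching cells of dimension at least $k\ell$. So the generators of $\CM$ of degree at most $k\ell-2$ have zero differential. Map the generators of degree $\ell$ isomorphically to $V\subseteq\CB$, and all others to zero. This respects the differentials, since $\CB$ vanishes in degrees $\geq k\ell$. Lifting to $\CM_\CB$ and composing with Step~1, we get a map $K\to J_\Q$ whose image in $\gH^\ell$ is $V$.

The self-map of $S$ of degree $m$ on each sphere induces a self-map of $J$, which multiplies $\gH_{j\ell}(J,\Z)$ by $m^j$. So the telescope of these maps for $m=2,3,\dots$ is a model of $J_\Q$. As $K$ is compact, it maps into a finite part of the telescope, and this part deformation retracts to a copy of $J$.
\end{proof}

Combining Proposition~\ref{prop:map}, Lemma~\ref{lem:james}, Proposition~\ref{prop:model} and Proposition~\ref{prop:toToric}, we obtain all implications of Theorem~\ref{th:criterion} with conclusion (b).

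\section{Using the Topology of $\Delta^-\setminus\Delta^+$ as an Obstruction}

Suppose that $\xi$ is polyhedral. Pull the sequence of Definition~\ref{def:polyhedral} back to a smooth refinement, again called $\Sigma$, and undo the twist by $\nabla$. It stays exact, being a bounded exact complex of vector bundles. Let $\CO(E_\beta)$ be the summands of its middle terms, and put $K_\beta\coloneqq K\cap K(E_\beta)$. Omitting the left end and keeping the matrices, we get a complex
\begin{equation}\label{eq:shadow}
0\to F_k\to\dots\to F_1\to\sL(K)\to0
\end{equation}
in $\CA(K)$ whose middle terms are sums of the $\sL(K_\beta)$.

\begin{lemma}\label{lem:shadow}
The complex \eqref{eq:shadow} is exact on every non-empty face. If a summand $\sL(K_\beta)$ of $F_1$ maps non-trivially to $\sL(K)$, then $V$ restricts to zero on $K_\beta$.
\end{lemma}

\begin{proof}
A non-empty face $\tau$ of $K$ spans a smooth cone $\sigma$. Choose $u\in M$ with $\langle u,v_\rho\rangle=-a_\rho^+-1$ for all $\rho\in\tau$. On $U_\sigma$, the character $\chi^u$ is a section of $\CO(D^-)$ but not of $\CO(D^+)$. It is a section of $\CO(E_\beta)$ exactly if $\tau\in K_\beta$. So the value of \eqref{eq:shadow} on $\tau$ is the degree $u$ part of the exact sequence of sections on $U_\sigma$.

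In the second claim we have $E_\beta\leq D^-$, so $K_\beta=K(E_\beta)$. A Yoneda class vanishes when pulled back along the last map of its sequence. By \eqref{eq:K}, all $\xi_i$ restrict to zero on $K_\beta$. The kernel of this restriction is defined over $\Q$, so it contains $V$.
\end{proof}

\subsection{Cup Products}

\begin{proposition}\label{prop:cup}
If $\xi$ is polyhedral, then $V^k=0$.
\end{proposition}

\begin{proof}
Write $F=(F_k\to\dots\to F_1)$, and call $\beta$ \emph{large} if $V$ does not restrict to zero on $K_\beta$. Non-zero matrix entries go from a set to a set containing it. So the large summands span a subcomplex of $F$. Let $\bar F$ be the quotient. By Lemma~\ref{lem:shadow}, the augmentation factors as $F\to\bar F\to\sL(K)$.

Replace each $\sL(A)$ by the ordinary, non-augmented simplicial cochain complex $C^*(A)$, and take total complexes. This gives maps of differential graded $C^*(K)$-modules
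$$
C^*(K)\to C^*(\bar F)\to C^*(F).
$$
The composite is a quasi-isomorphism, because \eqref{eq:shadow} is exact on every non-empty face. Hence $\gH^*(K)$ is a $\gH^*(K)$-submodule of $\gH^*(C^*(\bar F))$. The $k$ terms of $\bar F$ give the latter module a filtration with $k$ graded pieces. Each piece is a subquotient of a sum of modules $\gH^*(K_\beta)$ with $\beta$ not large, so it is annihilated by $V$. Thus every product of $k$ elements of $V$ annihilates $1\in\gH^*(K)$.
\end{proof}

\subsection{Two-fold Extensions}

\begin{proposition}\label{prop:two}
If $k=2$ and $\xi$ is polyhedral, then condition \textup{(a)} holds.
\end{proposition}

\begin{proof}
We restrict all functors to the poset of non-empty faces, where \eqref{eq:shadow} is a short exact sequence. Let $W$ be a connected non-empty subcomplex. In this category, $\Hom(\sL(W),\sL(A))$ is $\C$ if $W\subseteq A$, and zero otherwise. In particular $\sL(W)$ is indecomposable. Each $\sL(A)$ is the sum of the $\sL(W)$ over the components $W$ of $A$.

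Let $\sL(K_1),\dots,\sL(K_m)$ be the summands of $F_1$ which map non-trivially to $\sL(K)$. After rescaling, these maps are the inclusions. Let $\sN$ be the kernel of $\bigoplus_j\sL(K_j)\to\sL(K)$. It is a direct summand of $\ker(F_1\to\sL(K))\cong F_2$. By the Krull--Schmidt theorem, there is an isomorphism
$$
(w_c)_c\colon\bigoplus_c\sL(W_c)\to\sN
$$
with connected $W_c$. The space $\Hom(\sL(W_c),\sN)$ is spanned by the differences $e_i-e_j$ of unit vectors with $W_c\subseteq K_i\cap K_j$. One of these differences has non-zero composite with the projection $\sN\to\sL(W_c)$. Replacing $w_c$ by it is a triangular change, so we still have an isomorphism. Doing this for one $c$ after the other, we may assume that all $w_c$ are such differences.

The $w_c$ are then the edges of a graph $\Gamma$ on $\{1,\dots,m\}$, possibly with multiple edges. For a non-empty face $\tau$, let $\Gamma_\tau$ be the subgraph with vertices $\{j\kst\tau\in K_j\}$ and edges $\{c\kst\tau\in W_c\}$. It is non-empty, and its edges form a basis of the space $\sN(\tau)$ of vectors with coordinate sum zero. So $\Gamma_\tau$ is a tree.

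Put $\widetilde K\coloneqq\bigcup_\tau\tau\times\Gamma_\tau\subseteq K\times\Gamma$. The projection $\widetilde K\to K$ is a piecewise linear map of compact polyhedra whose fibres are the trees $\Gamma_\tau$. Hence it is a homotopy equivalence. The projection to $\Gamma$ has the fibre $K_j$ over the vertex $j$, and the fibre $W_c$ over the interior points of the edge $c$. Cover $\Gamma$ by a small neighbourhood of its vertex set and by the union of its open edges. The two preimages in $\widetilde K$ deformation retract to $\bigsqcup_jK_j$ and $\bigsqcup_cW_c$. By Lemma~\ref{lem:shadow}, $V$ restricts to zero on both.
\end{proof}

Propositions~\ref{prop:cup} and~\ref{prop:two} complete the proof of Theorem~\ref{th:criterion}.

\subsection{The Critical Dimension}
Let $\Sigma$ be smooth and projective, and let $I$ be any set of rays. For sufficiently ample $D^-$, the divisor $D^+\coloneqq D^--\sum_{\rho\in I}D_\rho$ is ample, too. So every full subcomplex of $\Sigma$ occurs as $K$ for a pair of ample polytopes $\Delta^+\subseteq\Delta^-$.

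\begin{proof}[Proof of Theorem~\ref{th:dimension}]
For the universal extension we have $V=\gH^{\ell}(K,\Q)$. Let $r\leq k^2-k+1$. Then $r-2<k\ell$ and $\ell<k\ell$, so $V^k=0$ by Lemma~\ref{lem:dim}. Since $r\leq k^2-1$, Theorem~\ref{th:criterion} shows that the extension is polyhedral.

Now let $r\geq k^2-k+2$, that is, $r-1\geq k\ell+1$. As $S^\ell\times\R$ is diffeomorphic to an open subset of $\R^{\ell+1}$, induction embeds $(S^\ell)^k\times\R$ in $\R^{k\ell+1}$. So $S^{r-1}$ contains a smooth submanifold $W\cong(S^\ell)^k$. Fix a tubular neighbourhood of it.

Choose a smooth projective fan whose cones meet $S^{r-1}$ in sets of very small diameter. Such a fan arises by resolving the fan of a sufficiently fine rational hyperplane arrangement. Let $I$ consist of the rays of all cones meeting $W$. Then $K$ contains $W$ and lies in the tubular neighbourhood, so it retracts onto $W$. The generators of the $k$ factors of $W$ pull back to $k$ classes in $\gH^\ell(K,\Q)$ with non-zero product. By Proposition~\ref{prop:cup}, the universal extension is not polyhedral.
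\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:consequences}]
(i) If $k$ is even, every class in $\gH^{k-1}(Q,\Q)$ has square zero. So each member of a rational basis is polyhedral. If $k\geq3$ is odd, then $\gH^*(J_k(S^{k-1}),\Q)=\Q[\zeta]/(\zeta^{k+1})$ with $\deg\zeta=k-1$. Choose a finite simplicial complex of this homotopy type. For large $r$ it is a subcomplex of the fan of $\PP^r$. It becomes a full subcomplex in the barycentric subdivision, which is again smooth and projective. For every non-zero class we then have $V=\Q\zeta$, and $\zeta^k\neq0$.

(ii) By Propositions~\ref{prop:two}, \ref{prop:map}, \ref{prop:model} and~\ref{prop:toToric}, the universal $2$-fold extension is polyhedral exactly if all of $\gH^1(Q)$ is pulled back along a map to a wedge of circles. Given such a map, the image $G$ of $\pi_1(C)$ is a free group. The map $\gH^1(G)\to\gH^1(C)$ is both injective and surjective, so $G$ has rank $b_1(C)$. Conversely, surjections onto free groups of these ranks define such a map, with a separate set of circles for each component.
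\end{proof}

\begin{remark}
The last sentence of Theorem~\ref{th:criterion} needs the class to be rational. In the proof of Theorem~\ref{th:dimension}, combine the $k$ classes with complex coefficients that are linearly independent over $\Q$. The resulting class $\xi$ has $V^k\neq0$, so it is not polyhedral. Yet $\xi^2=0$ when $k$ is even.
\end{remark}

\begin{thebibliography}{ABKW20}

\bibitem[Abr00]{abrams}
A.~Abrams, \emph{Configuration spaces and braid groups of graphs}, Ph.D. thesis, University of California, Berkeley, 2000.

\bibitem[ABKW20]{immaculate}
K.~Altmann, J.~Buczy\'nski, L.~Kastner, and A.-L.~Winz, \emph{Immaculate line bundles on toric varieties}, Pure Appl. Math. Q. \textbf{16} (2020).

\bibitem[AFH20]{AFH}
K.~Altmann, A.~Flatt, and L.~Hille, \emph{Extensions of toric line bundles}, arXiv:2012.04590.

\bibitem[AHW24]{AHW}
K.~Altmann, A.~Hochenegger, and F.~Witt, \emph{Toric sheaves and polyhedra}, arXiv:2412.03476.

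\bibitem[AP19]{dop}
K.~Altmann and D.~Ploog, \emph{Displaying the cohomology of toric line bundles}, arXiv:1903.08009.

\bibitem[CLS11]{CoxBook}
D.~Cox, J.~Little, and H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[vdD98]{vdD}
L.~van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge Univ. Press, 1998.

\bibitem[FH82]{FH}
Y.~F\'elix and S.~Halperin, \emph{Rational L.-S. category and its applications}, Trans. Amer. Math. Soc. \textbf{273} (1982).

\bibitem[FHT01]{FHT}
Y.~F\'elix, S.~Halperin, and J.-C.~Thomas, \emph{Rational homotopy theory}, Grad. Texts in Math. 205, Springer, 2001.

\bibitem[Jam55]{james}
I.~M.~James, \emph{Reduced product spaces}, Ann. of Math. \textbf{62} (1955).

\bibitem[Mil20]{miller}
E.~Miller, \emph{Homological algebra of modules over posets}, arXiv:2008.00063.

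\bibitem[Seg73]{segal}
G.~Segal, \emph{Configuration-spaces and iterated loop-spaces}, Invent. Math. \textbf{21} (1973).

\bibitem[Yan00]{yanagawa}
K.~Yanagawa, \emph{Alexander duality for Stanley--Reisner rings and squarefree $\mathbb N^n$-graded modules}, J. Algebra \textbf{225} (2000).

\end{thebibliography}

\end{document}
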